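\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\al{\alpha}
\def\ep{\varepsilon}

\begin{document}

\title{An Elementary Proof of Chung's Law\\ for Bifractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B^{H,K}$ be a real-valued bifractional Brownian motion. Tudor and Xiao
(2007) showed that it obeys Chung's law of the iterated logarithm at the origin.
We give a short proof, for all $H\in(0,1)$ and $K\in(0,1]$, that works directly
with covariance matrices. It uses no spectral density, no stochastic integral
representation and no zero-one law, and it identifies the limit in terms of small
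ball probabilities.

As a complement, we give a direct proof that $B^{H,K}$ is strongly locally
nondeterministic.
\end{abstract}

{\sc Running head:} Chung's Law for Bifractional Brownian Motion

{\sc AMS Classification Numbers:} Primary 60G15, 60G17.

\section{Introduction}

The law of Chung (1948) describes how small the running maximum of a random path
can be. For a Gaussian process, a proof usually has three parts: small ball
estimates, a splitting of the driving noise that produces independent events,
and a zero-one law. Each part takes some work when the process has neither
stationary increments nor a convenient integral representation. Our aim is to
show that, for bifractional Brownian motion, two elementary observations about
matrices can replace most of this work.

Fix $H\in(0,1)$ and $K\in(0,1]$, and put $\al=HK$. The bifractional Brownian
motion $B=B^{H,K}$ of Houdr\'e and Villa (2003) is the continuous centered
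Gaussian process on $\R_+$ with covariance
\begin{equation}\label{Eq:cov}
R(s,t)=R^{H,K}(s,t)=2^{-K}\Big[\big(s^{2H}+t^{2H}\big)^K-|t-s|^{2HK}\Big].
\end{equation}
Thus $B(0)=0$, and $r^{-\al}B(r\,\cdot)$ has the same law as $B$ for each $r>0$.
The case $K=1$ is fractional Brownian motion.

Tudor and Xiao (2007, Theorem 3.1) proved Chung's law for $B$. They apply a
Tauberian theorem to the spectral density of the Lamperti transform of $B$,
deduce strong local nondeterminism from a result of Cuzick and DuPreez (1982),
and then invoke a general small ball theorem. Ergodicity supplies a zero-one law.
Independence comes from cutting a stochastic integral into frequency bands, and
the error is controlled by entropy bounds on a partition of the time interval.

Our two observations are the following.
\begin{itemize}
\item[(a)] The covariance matrix of $(B(1),\ldots,B(n))$ is bounded below by a
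fixed positive multiple of the identity. This follows from diagonal dominance,
and it reduces the small ball upper bound to computing the volume of a cube.
\item[(b)] Two Gaussian vectors with close covariance matrices have exactly the
same law once a small noise is added to each. Hence $N$ widely separated scales
of $B$ behave like $N$ independent copies. The resulting events have probability
tending to one, so neither the second Borel--Cantelli lemma nor a zero-one law
is needed.
\end{itemize}

Besides the first Borel--Cantelli lemma and the existence of symmetric stable
laws, the proof of Chung's law relies on three textbook facts.
\begin{itemize}
\item[(F1)] The eigenvalues of a symmetric matrix $(A_{jk})$ are at most
$\max_j\sum_k|A_{jk}|$ in absolute value.
\item[(F2)] [\v{S}id\'ak (1967)] If $U_1,U_2,\ldots$ are centered and jointly
Gaussian and $x_j>0$, then
$\P\{|U_j|\le x_j \hbox{ for all } j\}\ge\prod_j\P\{|U_j|\le x_j\}$.
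\item[(F3)] [Kolmogorov's criterion; Revuz and Yor (1999, Theorem I.2.1)] If $X$
is a continuous centered Gaussian process on $[0,1]$ with
$\E(X(t)-X(s))^2\le c\,|t-s|^{2\al}$, then
$L(X)=\sup_{s\ne t}|X(t)-X(s)|/|t-s|^{\al/2}$ has finite mean.
\end{itemize}

Section 2 proves (a) and two simple covariance bounds. Section 3 contains (b) and
the proof of Chung's law. Section 4, which is not needed for that proof, shows
that the formula behind (a) also gives strong local nondeterminism.

The letter $c$ stands for a positive finite constant that depends only on $H$
and $K$ and may change from line to line. Constants that we refer to again are
written $c_{2,1},c_{3,1},\ldots$, according to their section. For symmetric
matrices, $A\succeq A'$ means that $A-A'$ is positive semidefinite.

\section{Nondeterminism on the integers}

The next proposition takes the place of strong local nondeterminism. The integral
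formula with which its proof begins is the one used by Houdr\'e and Villa (2003)
to construct $B$; see also Lifshits and Volkova (2015).

\begin{proposition}\label{Prop:lattice}
There is a constant $c_{2,1}>0$ such that
$\big(R(j,k)\big)_{1\le j,k\le n}\succeq c_{2,1}I$ for every $n\ge1$.
\end{proposition}

\begin{proof}
Suppose first that $K<1$. In this part we also allow $H=1$ in (\ref{Eq:cov}). The
identity
\begin{equation}\label{Eq:Bern}
u^K=\frac{K}{\Gamma(1-K)}\int_0^\infty\big(1-e^{-xu}\big)\frac{dx}{x^{1+K}},
\qquad u\ge0,
\end{equation}
gives
\begin{equation}\label{Eq:mix}
R(s,t)=c\int_0^\infty G_x(s,t)\,\frac{dx}{x^{1+K}},\qquad
G_x(s,t)=e^{-x|t-s|^{2H}}-e^{-xs^{2H}}e^{-xt^{2H}}.
\end{equation}
Let $S_x$ be a symmetric stable variable with $\E e^{itS_x}=e^{-x|t|^{2H}}$. Then
$G_x$ is the covariance function of the complex process $t\mapsto e^{itS_x}$, so
it is positive semidefinite.

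Put $\sigma(x)=\sum_{j\ge1}e^{-xj^{2H}}$, which tends to $0$ as $x\to\infty$.
Every absolute row sum of the matrix $(G_x(j,k))_{1\le j,k\le n}-I$ is at most
$2\sigma(x)+\sigma(x)^2$. By (F1) there is an $x_0>0$, independent of $n$, such
that $(G_x(j,k))\succeq\frac12I$ for $x\ge x_0$. Keeping only these $x$ in
(\ref{Eq:mix}) proves the assertion.

For $K=1$, we use (\ref{Eq:Bern}) with exponent $H$ to write
\[
\begin{split}
2R^{H,1}(s,t)-2^HR^{1,H}(s,t)&=s^{2H}+t^{2H}-(s^2+t^2)^H\\
&=c\int_0^\infty\big(1-e^{-xs^2}\big)\big(1-e^{-xt^2}\big)\frac{dx}{x^{1+H}}.
\end{split}
\]
This kernel, which appears in Lei and Nualart (2009), is positive semidefinite.
So the bound already proved for $R^{1,H}$ gives the bound for $R^{H,1}$.
\end{proof}

We need only two more properties of $R$. The first is due to Houdr\'e and Villa
(2003).

\begin{lemma}\label{Lem:cov}
Let $\delta=\min\{\al,1-\al\}>0$. For all $s,t\in[0,1]$,
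\begin{align}
\E\big(B(t)-B(s)\big)^2&\le2\,|t-s|^{2\al},\label{Eq:inc}\\
0\le R(s,t)&\le3\,t^{\al+\delta}.\label{Eq:decay}
\end{align}
\end{lemma}

\begin{proof}
The left side of (\ref{Eq:inc}) equals
\[
2^{1-K}|t-s|^{2\al}+\Big[s^{2\al}+t^{2\al}-2^{1-K}\big(s^{2H}+t^{2H}\big)^K\Big],
\]
and the bracket is nonpositive because $u\mapsto u^K$ is concave. Next,
$R(s,t)\ge0$ since $|t-s|\le\max\{s,t\}$, and subadditivity of $u\mapsto u^K$
gives $R(s,t)\le t^{2\al}+\big(s^{2\al}-|s-t|^{2\al}\big)$. The term in
parentheses is at most $t^{2\al}$ if $2\al\le1$, and at most $2t$ otherwise.
Since $\al+\delta=\min\{2\al,1\}$, we obtain (\ref{Eq:decay}).
\end{proof}

\section{Chung's law of the iterated logarithm}

For fractional Brownian motion, Chung's law is due to Monrad and Rootz\'en
(1995). Lei and Nualart (2009) transferred it to the increments of $B$ at a time
$t_0>0$, by showing that $B$ differs from a multiple of fractional Brownian
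motion by a process that is smooth on $(0,\infty)$. This shortcut does not reach
the origin, where the smooth process scales exactly as $B$ does. The general
theorem of Lee and Xiao (2021) requires a harmonizable-type representation and
strong local nondeterminism. For other self-similar processes, Wang and Xiao
(2022) and Tong, Wang and Yang (2026) treat the origin through lower class
criteria in the manner of Talagrand (1996).

Write
\[
M(r)=\max_{0\le t\le r}|B(t)|,\qquad p(\ep)=\P\{M(1)\le\ep\},\qquad
\kappa=\liminf_{\ep\to0}\,\ep^{1/\al}\log\frac1{p(\ep)}.
\]
The following is Theorem 3.1 of Tudor and Xiao (2007), together with a formula
for its constant. We do not need to know that the lower limit defining $\kappa$
is a limit.

\begin{theorem}\label{Th:Chung}
For all $H\in(0,1)$ and $K\in(0,1]$ we have $0<\kappa<\infty$ and
\begin{equation}\label{Eq:LIL}
\liminf_{r\to0}\frac{\max_{0\le t\le r}|B^{H,K}(t)|}
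{r^{HK}/(\log\log(1/r))^{HK}}=\kappa^{HK}\qquad\hbox{a.s.}
\end{equation}
\end{theorem}

Two lemmas precede the proof. The second half of the first one is the familiar
combination of chaining with \v{S}id\'ak's inequality [see Talagrand (1993) and
the survey of Li and Shao (2001)].

\begin{lemma}\label{Lem:SB}
We have $0<\kappa<\infty$.
\end{lemma}

\begin{proof}
By Proposition \ref{Prop:lattice}, the density of $(B(1),\ldots,B(n))$ is at most
$(2\pi c_{2,1})^{-n/2}$. Hence, by self-similarity,
\[
p(\ep)\le\P\Big\{\max_{1\le j\le n}|B(j)|\le\ep n^\al\Big\}
\le\big(c_{3,1}\,\ep n^\al\big)^n .
\]
For small $\ep$ we take $n=\lfloor(e\,c_{3,1}\ep)^{-1/\al}\rfloor$ and get
$p(\ep)\le e^{-n}$. Thus $\kappa>0$.

For $k\ge1$ and $1\le j\le2^k$, let $\Delta_{k,j}=B(j2^{-k})-B((j-1)2^{-k})$. By
binary expansion and continuity, $M(1)\le\sum_k\max_j|\Delta_{k,j}|$. So, for any
integer $m\ge1$, the inequalities
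\[
|\Delta_{k,j}|\le\sqrt2\;2^{-\al m-\al|k-m|/2}\qquad\hbox{for all }k,j
\]
imply $M(1)\le c_{3,2}2^{-\al m}$. By (\ref{Eq:inc}), $\Delta_{k,j}$ has standard
deviation at most $\sqrt2\,2^{-\al k}$. Let $\psi(x)=-\log\P\{|g|\le x\}$, where
$g$ is standard normal. Applying (F2) and setting $l=k-m$, we find
\[
-\log p\big(c_{3,2}2^{-\al m}\big)
\le2^m\sum_{l\in\mathbb Z}2^l\,\psi\big(2^{\al(l-|l|/2)}\big).
\]
The terms of the series are $O(|l|2^l)$ as $l\to-\infty$ and
$O\big(2^l\exp(-2^{\al l}/2)\big)$ as $l\to+\infty$. It therefore converges, and
$\kappa<\infty$.
\end{proof}

The next lemma is the main step. It says that the smallest of $N$ widely
separated rescaled maxima is essentially as small as if they were independent.
Covariance decay between scales is a classical hypothesis for laws of limsup type
[see Oodaira (1973), Arcones (1995)], and adding noise to match covariances is a
standard device in Gaussian comparison. Here a crude form of this device is
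enough, because the iterated logarithm lets us separate consecutive scales by any
power of $N$.

\begin{lemma}\label{Lem:scales}
There are constants $a\ge2$ and $c_{3,3}$ such that, for all integers $N\ge2$ and
all $\ep>0$, the numbers $r_k=N^{-ak}$ satisfy
\begin{equation}\label{Eq:scales}
\P\Big\{\min_{1\le k\le N}r_k^{-\al}M(r_k)>\ep+\frac3N\Big\}
\le e^{-Np(\ep)}+\frac{c_{3,3}}N .
\end{equation}
\end{lemma}

\begin{proof}
Take $b=\lceil6/\al\rceil$, $a=(2b+6)/\delta$ and $n=N^b$. Each process
$X_k(t)=r_k^{-\al}B(r_kt)$, $t\in[0,1]$, is a copy of $B$ on $[0,1]$. If $k<l$,
then $q=r_l/r_k\le N^{-a}$, and (\ref{Eq:decay}) gives
\begin{equation}\label{Eq:cross}
\big|\E X_k(s)X_l(t)\big|=q^{-\al}R(s,qt)\le3q^\delta\le\eta:=3N^{-2b-6}.
\end{equation}

Consider the array $Z=\big(X_k(j/n)\big)_{1\le k\le N,\,1\le j\le n}$ as a
Gaussian vector of dimension $D=N^{b+1}$, with covariance matrix $\Sigma$. Let
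$Z'$ and $\Sigma'$ be defined in the same way from $N$ independent copies of $B$.
The diagonal blocks of $\Sigma-\Sigma'$ vanish, and its other entries are bounded
by $\eta$ in view of (\ref{Eq:cross}). By (F1), $D\eta I+\Sigma-\Sigma'\succeq0$.
We may thus choose centered Gaussian vectors $\xi$ and $\xi'$, independent of
$(Z,Z')$, with covariance matrices $D\eta I$ and $D\eta I+\Sigma-\Sigma'$.
Comparing covariances and taking traces, we see that
\[
Z+\xi\stackrel{d}{=}Z'+\xi',\qquad \E|\xi|^2=\E|\xi'|^2=D^2\eta=3N^{-4}.
\]
In particular, each of $|\xi|$ and $|\xi'|$ exceeds $1/N$ with probability at
most $3N^{-2}$. The function $F(z)=\min_k\max_j|z_{kj}|$ is $1$-Lipschitz for the
Euclidean norm, so
\begin{equation}\label{Eq:F}
\begin{split}
\P\{F(Z)>\ep+2/N\}&\le\P\{F(Z+\xi)>\ep+1/N\}+3N^{-2}\\
&\le\P\{F(Z')>\ep\}+6N^{-2}\\
&\le\big(1-p(\ep)\big)^N+6N^{-2}.
\end{split}
\end{equation}

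It remains to pass from the grid to the interval. With $L$ as in (F3), and since
$n^{-\al/2}\le N^{-3}$,
\[
\min_{1\le k\le N}r_k^{-\al}M(r_k)=\min_{1\le k\le N}\max_{0\le t\le1}|X_k(t)|
\le F(Z)+N^{-3}\sum_{k=1}^NL(X_k).
\]
By (\ref{Eq:inc}), (F3) and Markov's inequality, the last term exceeds $1/N$ with
probability at most $c/N$. Together with (\ref{Eq:F}), this gives
(\ref{Eq:scales}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Chung}]
Lemma \ref{Lem:SB} is the first assertion. Let
$h(r)=r^\al(\log\log(1/r))^{-\al}$ for $0<r<1/e$, and let $\Lambda$ denote the
left side of (\ref{Eq:LIL}).

The lower bound follows the usual route. Fix $0<\gamma<\gamma'<\kappa$ and
$\theta\in(0,1)$. By self-similarity and the definition of $\kappa$, for all
large $j$,
\[
\P\big\{M(\theta^j)\le\gamma^\al h(\theta^j)\big\}
=p\Big(\big(\gamma/\log\log\theta^{-j}\big)^\al\Big)
\le\big(j\log(1/\theta)\big)^{-\gamma'/\gamma}.
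\]
These bounds are summable, so almost surely $M(\theta^j)>\gamma^\al h(\theta^j)$
for all large $j$. Both $M$ and $h$ are nondecreasing, and
$h(\theta^{j+1})/h(\theta^j)\to\theta^\al$. Hence $\Lambda\ge(\gamma\theta)^\al$
a.s. Letting $\gamma\uparrow\kappa$ and $\theta\uparrow1$ along sequences gives
$\Lambda\ge\kappa^\al$ a.s.

For the upper bound, fix $\gamma>\gamma'>\kappa$. By the definition of $\kappa$,
there is a sequence $\ep_m\to0$ with $p(\ep_m)\ge\exp(-\gamma'\ep_m^{-1/\al})$.
Put $N_m=\lceil\exp(\gamma\ep_m^{-1/\al})\rceil$, so that
$N_m\,p(\ep_m)\to\infty$. By Lemma \ref{Lem:scales}, the events
\[
A_m=\Big\{r^{-\al}M(r)\le\ep_m+3/N_m\ \hbox{ for some }
r\in\big[N_m^{-aN_m},\,N_m^{-a}\big]\Big\}
\]
have probability tending to $1$. Therefore
$\P\{A_m\hbox{ infinitely often}\}\ge\limsup_m\P(A_m)=1$. On $A_m$ there is an
$r\le N_m^{-a}$ such that
\[
\frac{M(r)}{h(r)}\le\Big(\ep_m+\frac3{N_m}\Big)\big(\log(aN_m\log N_m)\big)^\al .
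\]
The right side tends to $\gamma^\al$, because
$\log N_m\sim\gamma\ep_m^{-1/\al}$. Thus $\Lambda\le\gamma^\al$ a.s., and we
finish by letting $\gamma\downarrow\kappa$ along a sequence.
\end{proof}

\begin{remark}
The explicit covariance (\ref{Eq:cov}) was used only in Section 2. The argument
of this section applies to any continuous centered Gaussian process that is
self-similar with index $\al\in(0,1)$ and satisfies the conclusions of
Proposition \ref{Prop:lattice} and Lemma \ref{Lem:cov}, with arbitrary constants
and some $\delta>0$.
\end{remark}

\section{Strong local nondeterminism}

Tudor and Xiao (2007) also use strong local nondeterminism, their Proposition
2.1, to study local times. We show that it too follows quickly from
(\ref{Eq:mix}), with a constant that does not depend on a time interval. Versions
on the whole half-line were obtained through the Lamperti transform by Hong, Liu
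and Xu (2023) and Hong and Yu (2024). The test function argument below is
classical; see Kahane (1985).

\begin{proposition}\label{Prop:SLND}
There is a constant $c_{4,1}>0$ such that, whenever $0<r\le t$,
\[
{\rm Var}\big(B(t)\,\big|\,B(s):\ s\ge0,\ |s-t|\ge r\big)\ge c_{4,1}\,r^{2HK}.
\]
\end{proposition}

\begin{proof}
By self-similarity we may assume $r=1\le t$. We must bound
$V=\E\big(B(t)-\sum_ju_jB(s_j)\big)^2$ from below, uniformly over finite families
of real $u_j$ and of $s_j\ge0$ with $|s_j-t|\ge1$. Set
\[
f(\lambda)=e^{it\lambda}-\sum_ju_je^{is_j\lambda},\qquad
w(\lambda)=(1+|\lambda|)^{-3},\qquad
J=\inf_{z\in\mathbb C}\int_\R|f-z|^2\,w\,d\lambda .
\]

We first check that $V\ge cJ$. Let $K<1$. The density of the stable variable
$S_1$ is continuous, positive and asymptotic to $c\,|\lambda|^{-1-2H}$ at
infinity [see Blumenthal and Getoor (1960)]. Since $S_x$ has the law of
$x^{1/(2H)}S_1$, its density is at least $c\,w$ for all $x\in[1,2]$. By
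(\ref{Eq:mix}),
\[
V=c\int_0^\infty\E\big|f(S_x)-\E f(S_x)\big|^2\,\frac{dx}{x^{1+K}}\ge cJ .
\]
If $K=1$, the identity
$|t|^{2H}=c\int_\R(1-\cos t\lambda)|\lambda|^{-1-2H}d\lambda$ gives
\[
V=c\int_\R|f(\lambda)-f(0)|^2\,|\lambda|^{-1-2H}\,d\lambda\ge cJ .
\]

Now fix a Schwartz function $\phi$ such that
$\int_\R e^{iv\lambda}\phi(\lambda)\,d\lambda$ equals $1$ at $v=0$ and vanishes
for $|v|\ge1$. Since $t\ge1$ and $|s_j-t|\ge1$, for every $z\in\mathbb C$ we have
\[
\int_\R\big(f(\lambda)-z\big)\,e^{-it\lambda}\phi(\lambda)\,d\lambda=1 .
\]
The Cauchy--Schwarz inequality yields
$J\ge\big(\int_\R|\phi|^2w^{-1}d\lambda\big)^{-1}>0$.
\end{proof}

\end{document}
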